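\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{\mathbf A}
\newcommand{\crit}{\mathsf c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ird}{\int_{\R^2}}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\step}[1]{\par\smallskip\noindent$\rhd$ \emph{#1.}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\textbf{Critical magnetic flux and Hardy inequalities\\ for 2d Dirac-Coulomb operators\\ with general charges and fields}}
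\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar Dirac operator with the Coulomb potential of an arbitrary nonnegative measure of mass $\nu$ and an arbitrary measure valued magnetic field of total variation $2\pi a$. We prove that the sharp Hardy inequality found by Dolbeault, Esteban and Loss for a point charge on an Aharonov-Bohm solenoid holds for all such configurations, with the same constants and in the same optimal range $\nu+a\le1/2$. It follows that no eigenvalue in the gap lies below $\sqrt{1-\nu^2/(1/2-a)^2}$. This value is reached only if all the charge and all the flux sit at one point.
\end{abstract}

\section{Introduction and main results}\label{Sec:Introduction}

A planar Dirac electron bound to a point charge $\nu$, through which passes an \emph{Aharonov-Bohm solenoid} of flux $2\pi a\ge0$, has a well defined ground state as long as $\nu+a\le1/2$. Dolbeault, Esteban and Loss~\cite{DEL} deduced this fact, and the value of the \emph{ground state energy}, from a sharp \emph{Hardy inequality}. Their proof uses invariance under rotations, which is lost as soon as the solenoid is moved away from the charge, or if there are several charges. Here we make no assumption on the geometry: the charge and the magnetic field are arbitrary finite measures. We show that the inequality survives with unchanged constants, and that the configuration of~\cite{DEL} is the only optimal one. The \emph{critical magnetic field} $1/2-\nu$ of~\cite{DEL} is therefore a universal threshold for the flux.

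\medskip The Coulomb potential of a finite nonnegative Borel measure $\rho$ on $\R^2$ is the locally integrable function
\[
V_\rho(x):=\ird\frac{d\rho(y)}{|x-y|}\,.
\]
We fix a \emph{charge distribution} $\mu\ge0$ and a signed \emph{flux distribution} $\beta$, and set
\[
\nu:=\mu(\R^2)\,,\quad a:=|\beta|(\R^2)\,,\quad\A(x):=\ird\frac{(x-y)^\perp}{|x-y|^2}\,d\beta(y)\,,
\]
where $x^\perp=(-x_2,x_1)$. The magnetic field is $\operatorname{curl}\A=2\pi\beta$, and $|\A|\le V_{|\beta|}$. With the Pauli matrices $\bsigma=(\sigma_1,\sigma_2)$ and $\sigma_3$, the \emph{magnetic Dirac-Coulomb operator} is
\[
H_{\mu,\beta}:=\sigma_3-i\,\bsigma\cdot(\nabla-i\,\A)-V_\mu=\begin{pmatrix}1-V_\mu&D_\beta\\D_\beta^*&-1-V_\mu\end{pmatrix},
\]
where
\[
D_\beta:=-\,i\,\partial_--(A_1-i\,A_2)\,,\quad D_\beta^*:=-\,i\,\partial_+-(A_1+i\,A_2)\,,\quad\partial_\pm:=\partial_1\pm i\,\partial_2\,.
\]
We call the pair $(\mu,\beta)$ \emph{concentrated at $p\in\R^2$} if $\mu=\nu\,\delta_p$ and $\beta=a\,\delta_p$. This is the case studied in~\cite{DEL}. For $\lambda\in(-1,1)$, we consider the quadratic form
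\[
\cQ_\lambda(\varphi):=\ird\Bigg(\frac{|D_\beta^*\varphi|^2}{1+\lambda+V_\mu}+(1-\lambda-V_\mu)\,|\varphi|^2\Bigg)dx
\]
on the space
\[
\cF_{\mu,\beta}:=\Big\{\varphi\in L^2\big(\R^2,(1+V_\mu+V_{|\beta|})\,dx\big)\,:\,D_\beta^*\varphi\in L^2\big(\R^2,(1+V_\mu)^{-1}dx\big)\Big\}\,.
\]
Functions are complex valued and derivatives are distributions on $\R^2$. The definition makes sense because the first condition gives $\A\,\varphi\in L^1_{\rm loc}$, and $L^2((1+V_\mu)^{-1}dx)\subset L^1_{\rm loc}$. A function $\varphi\in C_c^\infty(\R^2)$ either belongs to $\cF_{\mu,\beta}$ or satisfies $\cQ_\lambda(\varphi)=+\infty$. We also define
\[
\cN(\varphi):=\sup_{p\in\R^2}\ird\frac{|\varphi|^2}{|x-p|}\,dx\,,\quad\mbox{so that}\quad\ird V_\rho\,|\varphi|^2\,dx\le\rho(\R^2)\,\cN(\varphi)\,,
\]
and we borrow from~\cite{DEL} the notation
\[
\crit(a):=\frac12-a\,,\quad\lambda_{\nu,a}:=\frac{\sqrt{\crit(a)^2-\nu^2}}{\crit(a)}\,,\quad\varphi_\star(x):=|x|^{\sqrt{\crit(a)^2-\nu^2}-\frac12}\,e^{-\frac\nu{\crit(a)}|x|}\,.
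\]

\begin{thm}[Hardy inequality for general charges and fields]\label{Thm:Hardy}
Assume that $\nu>0$ and $\nu+a\le1/2$. For any $\lambda\in(-1,\lambda_{\nu,a}]$, we have
\begin{equation}\label{Hardy}
\ird\Bigg(\frac{|D_\beta^*\varphi|^2}{1+\lambda+V_\mu}+(1-\lambda)\,|\varphi|^2\Bigg)dx\ge\nu\,\cN(\varphi)\quad\forall\,\varphi\in\cF_{\mu,\beta}\,,
\end{equation}
and in particular $\cQ_\lambda(\varphi)\ge0$. If $\varphi\neq0$, then $\cQ_\lambda(\varphi)=0$ holds if and only if $\nu+a<1/2$, $\lambda=\lambda_{\nu,a}$, the pair $(\mu,\beta)$ is concentrated at some point $p$, and $\varphi$ is a multiple of $\varphi_\star(\cdot-p)$.
\end{thm}

For a concentrated pair, the inequality $\cQ_\lambda\ge0$ is~\cite[Theorem~1.1]{DEL}. The same pair shows that neither the range of $\lambda$ nor the condition $\nu+a\le1/2$ can be enlarged.

\begin{thm}[Self-adjointness]\label{Thm:SA}
Assume that $\nu>0$, $\nu+a\le1/2$, and that $\mu+|\beta|$ is not of the form $\frac12\,\delta_p$. Then $H_{\mu,\beta}$ is self-adjoint on
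\[
\mathcal D_{\mu,\beta}:=\Big\{\psi\in H^{1/2}(\R^2,\C^2)\,:\,H_{\mu,\beta}\,\psi\in L^2(\R^2,\C^2)\Big\}
\]
and its essential spectrum is $\R\setminus(-1,1)$.
\end{thm}

Thus the energy space $H^{1/2}$ is large enough even on the critical line $\nu+a=1/2$, unless everything sits at one point. For a critical concentrated pair we refer to~\cite[Theorem~1.2]{DEL}.

\begin{thm}[Concentration minimizes the ground state energy]\label{Thm:GS}
Under the assumptions of Theorem~\ref{Thm:SA}, the spectrum of $H_{\mu,\beta}$ does not meet $(-1,\lambda_{\nu,a})$. It contains $\lambda_{\nu,a}$ if and only if the pair $(\mu,\beta)$ is concentrated.
\end{thm}

The form $\cQ_\lambda$ is convex in $\mu$ and in $\beta$, whereas concavity would be needed to reduce the problem to Dirac masses. Our approach is to trade the magnetic field for additional charge, by means of the elementary inequality
\begin{equation}\label{CS}
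\frac{|\xi+\xi'|^2}{P+P'}\le\frac{|\xi|^2}P+\frac{|\xi'|^2}{P'}\quad\forall\,\xi,\,\xi'\in\C\,,\quad\forall\,P,\,P'>0\,.
\end{equation}
Nothing is lost in this step for the optimal function $\varphi_\star$. The price is that the two potentials in the form are now generated by \emph{different} measures. For $\rho\ge0$ and $\kappa>0$, we are led to study
\[
\cE_{\rho,\kappa}(\varphi):=\ird\left(\frac{|\partial_+\varphi|^2}{\kappa+V_\rho}+\kappa\,|\varphi|^2\right)dx
\]
on $\cG_\rho:=\big\{\varphi\in L^2(\R^2)\,:\,\partial_+\varphi\in L^2\big(\R^2,(1+V_\rho)^{-1}dx\big)\big\}$. All three theorems follow from the next estimate, in which the point $p$ is unrelated to the measure $\rho$.

\begin{prop}[Hardy inequality with two independent weights]\label{Prop:key}
Let $\rho\ge0$ be a measure of mass $t\in(0,1/2]$, $\kappa>0$ and $p\in\R^2$. Then
\begin{equation}\label{key}
\cE_{\rho,\kappa}(\varphi)\ge(1-t)\ird\frac{|\varphi|^2}{|x-p|}\,dx\quad\forall\,\varphi\in\cG_\rho\,.
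\end{equation}
If $\rho\neq t\,\delta_p$, the inequality holds with a constant strictly larger than $1-t$. If $\rho=t\,\delta_p$, equality holds for $\varphi\neq0$ if and only if $t<1/2$ and $\varphi$ is a multiple of $|x-p|^{-t}\,e^{-\kappa|x-p|}$.
\end{prop}

\begin{cor}[Hardy inequalities for the magnetic Pauli operator]\label{Cor:Pauli}
If $\nu\ge0$, $\nu+a\le1/2$ and $\kappa>0$, then
\begin{equation}\label{master}
\ird\Bigg(\frac{|D_\beta^*\varphi|^2}{\kappa+V_\mu}+\kappa\,|\varphi|^2\Bigg)dx\ge(1-2\,a-\nu)\,\cN(\varphi)\quad\forall\,\varphi\in\cF_{\mu,\beta}\,.
\end{equation}
If $\mu$ is a probability measure and $a<1/2$, then
\begin{equation}\label{homogeneous}
\ird\frac{|\bsigma\cdot(\nabla-i\,\A)\,\psi|^2}{V_\mu}\,dx\ge\crit(a)^2\,\cN(\psi)\quad\forall\,\psi\in C_c^\infty(\R^2,\C^2)\,.
\end{equation}
\end{cor}

The constant in~\eqref{homogeneous} is optimal for a concentrated pair, by~\cite[Corollary~1.6]{DEL}.

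\medskip We now place these results among earlier works. Hardy inequalities for the upper component of a Dirac spinor were introduced in~\cite{DES}, proved by completing a square in~\cite{DELV}, and used to construct self-adjoint extensions in~\cite{EL}. The planar case with one center and no magnetic field is treated in~\cite{Muller,ELS19}. Magnetic Hardy inequalities for Schr\"odinger operators go back to~\cite{LW}, and to~\cite{Balinsky} for several solenoids; see~\cite{FK,FVV} for Pauli and Dirac operators, and~\cite{EV} for Pauli operators with measure valued fields.

In \emph{three dimensions} and without magnetic field, Klaus~\cite{Klaus} asked whether the energy of two nuclei is lowest when they are merged. Esteban, Lewin and S\'er\'e~\cite{ELS1,ELS2} developed the theory for general measures, conjectured that a point charge is optimal, and related this conjecture to an inequality of the type~\eqref{homogeneous} with $\A=0$. The conjecture was recently proved by Ammari and Qiu~\cite{AQ}, whose paper is, with~\cite{DEL}, the closest to ours. They bound the norm of the free resolvent on $\R^3$ between Coulomb weights with two different centers, with separate arguments for small and large distances. We owe to~\cite{AQ} the idea of a reduction to \emph{two centers}, treated in confocal coordinates. The half-angle factor of Section~\ref{Sec:Centers} and the rescaling by $\omega$ of Section~\ref{Sec:General} also appear there. We do not use their estimates. Our two-center inequality is a different one, with one center for each component of the spinor. Its variables separate exactly, and it is extended to measures by a duality argument. This gives the two independent weights of~\eqref{key}, which are what allows us to include the magnetic field.

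To our knowledge, Theorems~\ref{Thm:Hardy} and~\ref{Thm:GS} are new even for $\beta=0$, where they give the planar analogue of~\cite{AQ}, and even for one charge and one solenoid at distinct points. Notice that Newton's bound $V_\mu\le\nu/|x|$ fails in the plane, so that radial measures are not covered by a pointwise comparison with~\cite{DEL}.

\medskip Section~\ref{Sec:Centers} deals with~\eqref{key} when $\rho$ is a Dirac mass. Section~\ref{Sec:General} contains the duality argument and the proofs of Proposition~\ref{Prop:key}, Theorem~\ref{Thm:Hardy} and Corollary~\ref{Cor:Pauli}. Theorems~\ref{Thm:SA} and~\ref{Thm:GS} are proved in Section~\ref{Sec:Operator}, and their non-relativistic counterpart in Section~\ref{Sec:NRL}. Some examples and the positron case are given in Appendix~\ref{Appendix}.

\section{Hardy-like inequalities with one and two centers}\label{Sec:Centers}

If $\varphi(x)=\tilde\varphi(\kappa\,x)$ and $\tilde\rho$ is the image of $\rho$ by $x\mapsto\kappa\,x$, both sides of~\eqref{key} equal $\kappa^{-1}$ times the corresponding expressions for $(\tilde\varphi,\tilde\rho,\kappa\,p)$ with parameter $1$. It is thus enough to prove Proposition~\ref{Prop:key} for $\kappa=1$. We write $\cE_\rho:=\cE_{\rho,1}$, denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2$, and define
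\begin{equation}\label{minim}
\Lambda(\rho,p):=\inf_{\varphi\in C_c^\infty(\R^2)\setminus\{0\}}\frac{\cE_\rho(\varphi)}{\ird|x-p|^{-1}\,|\varphi|^2\,dx}\,.
\end{equation}
As an infimum of continuous functions, $p\mapsto\Lambda(\rho,p)$ is Borel measurable. We start with a planar version of the density statement in~\cite{ELS1}.

\begin{lem}\label{Lem:density}
Any dense subspace of $H^1(\R^2)$ is dense in $\cG_\rho$ for the norm $\cE_\rho^{1/2}$. Consequently,
\[
\cE_\rho(\varphi)\ge\Lambda(\rho,p)\ird\frac{|\varphi|^2}{|x-p|}\,dx\quad\forall\,\varphi\in\cG_\rho\,.
\]
\end{lem}
\begin{proof}
Let $P=1+V_\rho$ and let $j_\epsilon=\epsilon^{-2}j(\cdot/\epsilon)$ be a nonnegative mollifier with compact support. We have $j_\epsilon*|x|^{-1}\le C\,|x|^{-1}$, where $C\ge1$ does not depend on $\epsilon$ by scaling. Hence $j_\epsilon*P\le C\,P$ and, by the Cauchy-Schwarz inequality,
\[
|j_\epsilon*g|^2\le C\,P\;j_\epsilon*\big(|g|^2/P\big)\,.
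\]
The maps $g\mapsto j_\epsilon*g$ are therefore uniformly bounded on $L^2(dx/P)$. They converge strongly to the identity, since they do so on the dense subspace $L^2(dx)$. For $\varphi\in\cG_\rho$, the functions $j_\epsilon*\varphi\in H^1(\R^2)$ thus converge to $\varphi$ in $\cG_\rho$. This proves the first claim because $\cE_\rho\le\|\cdot\|_{H^1}^2$. The second one follows from Fatou's lemma.
\end{proof}

In polar coordinates $(r,\theta)$ we have $\partial_\pm=e^{\pm i\theta}\big(\partial_r\pm\frac ir\,\partial_\theta\big)$. For $\varphi=\sum_{\ell\in\Z}\varphi_\ell(r)\,e^{i\ell\theta}$, let
\[
\mathsf S\,\varphi:=\sum_{\ell\in\Z}\varepsilon_\ell\,\varphi_\ell(r)\,e^{i\ell\theta}\quad\mbox{with}\quad\varepsilon_\ell=1\mbox{ if }\ell\ge0\,,\quad\varepsilon_\ell=-1\mbox{ if }\ell<0\,.
\]
The operator $\mathsf S$ is unitary on $L^2$ with any radial weight. Let $\mathcal T$ be the space of functions in $C_c^\infty(\R^2\setminus\{0\})$ with finitely many nonzero modes $\varphi_\ell$. It is dense in $H^1(\R^2)$, because a point has zero capacity. The one-center case is a variant of the completion of the square of~\cite{DELV,DEL}; the sign of the angular momentum is used in a similar way in~\cite{ADV,CPV}.

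\begin{lem}[One center]\label{Lem:one}
Let $t\in(0,1/2]$. Then $\cE_{t\delta_0}(\varphi)\ge(1-t)\ird r^{-1}|\varphi|^2\,dx$ for any $\varphi\in\cG_{t\delta_0}$. Equality holds for $\varphi\neq0$ if and only if $t<1/2$ and $\varphi$ is a multiple of $r^{-t}e^{-r}$.
\end{lem}
\begin{proof}
Let $P=1+t/r$. For $\varphi\in\mathcal T$, an integration by parts in $r$ gives
\[
2\Re\big\langle e^{i\theta}\,\mathsf S\,\varphi,\partial_+\varphi\big\rangle=-\,2\pi\sum_{\ell\in\Z}|2\ell+1|\int_0^\infty|\varphi_\ell|^2\,dr\,,
\]
so that
\[
\cE_{t\delta_0}(\varphi)=(1-t)\ird\frac{|\varphi|^2}r\,dx+\ird\frac{\big|\partial_+\varphi+P\,e^{i\theta}\,\mathsf S\,\varphi\big|^2}P\,dx+2\pi\sum_{\ell\in\Z}\big(|2\ell+1|-1\big)\int_0^\infty|\varphi_\ell|^2\,dr\,.
\]
The three terms on the right are nonnegative, so the identity extends to $\cG_{t\delta_0}$ by Lemma~\ref{Lem:density}. The last two vanish if and only if $\varphi_\ell=0$ for $\ell\notin\{0,-1\}$, $\varphi_0'=-P\,\varphi_0$ and $\varphi_{-1}'=(P-1/r)\,\varphi_{-1}$. Then $\varphi_{-1}$ is a multiple of $r^{t-1}e^r$, hence zero, and $\varphi_0$ is a multiple of $r^{-t}e^{-r}$. This function belongs to $\cG_{t\delta_0}$ if and only if $t<1/2$.
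\end{proof}

For two centers we use elliptic coordinates. They are known to lead to Whittaker-Hill equations for planar Schr\"odinger and Dirac operators (see~\cite{GMT,GKD}), and the substitution which turns such an equation into a three-term recurrence is classical (see~\cite{MW}).

\begin{lem}[Two centers]\label{Lem:two}
If $t\in(0,1/2]$ and $p\neq q$, then $\Lambda(t\,\delta_q,p)>1-t$.
\end{lem}
\begin{proof}
After a translation and a rotation, which multiplies $\partial_+$ by a phase, we may assume that $q=(R,0)$ and $p=(-R,0)$ with $R>0$.

\step{Reduction to an eigenvalue problem on a strip}
Let $x_1+i\,x_2=R\cosh w$ with $w=s+i\,\vartheta$. Up to a null set, the strip $\Omega=\R\times(0,2\pi)$ covers the plane twice. We have
\[
r_p:=|x-p|=R\,(\cosh s+\cos\vartheta)\,,\quad r_q:=|x-q|=R\,(\cosh s-\cos\vartheta)\,,\quad|R\sinh w|^2=r_p\,r_q\,.
\]
To $\varphi\in C_c^\infty(\R^2)$ we associate
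\[
f(w):=\sqrt{2R}\,\sinh(w/2)\,\varphi(R\cosh w)\,,
\]
which is smooth and \emph{antiperiodic}: $f(s,\vartheta+2\pi)=-f(s,\vartheta)$. The prefactor is holomorphic and its squared modulus is $r_q$. Hence $|f|^2=r_q\,|\varphi|^2$ and $|(\partial_s+i\,\partial_\vartheta)f|^2=r_p\,r_q^2\,|\partial_+\varphi|^2$. As the Jacobian is $r_p\,r_q$, we get
\[
2\ird\frac{|\varphi|^2}{r_p}\,dx=\int_\Omega|f|^2\,ds\,d\vartheta\,,\quad2\,\cE_{t\delta_q}(\varphi)=\mathfrak q(f):=\int_\Omega\left(\frac{|(\partial_s+i\,\partial_\vartheta)f|^2}{r_q+t}+r_p\,|f|^2\right)ds\,d\vartheta\,.
\]
Therefore $\Lambda(t\,\delta_q,p)\ge E$, where $E$ is the infimum of $\mathfrak q$ over all antiperiodic $f\in H^1_{\rm loc}$ with $\|f\|_{L^2(\Omega)}=1$.

This infimum is achieved. Indeed, for any $\zeta=\zeta(s)\in C_c^\infty(\R)$, the functions $\nabla(\zeta f)$ and $(\partial_s+i\,\partial_\vartheta)(\zeta f)$ have the same norm in $L^2(\Omega)$, by Plancherel's identity. A minimizing sequence is thus bounded in $H^1_{\rm loc}$. It is relatively compact in $L^2(\Omega)$ because $r_p\to\infty$ as $|s|\to\infty$, and $\mathfrak q$ is weakly lower semicontinuous. In particular $E>0$. A minimizer $f$ solves an elliptic equation with smooth coefficients, so it is smooth. With $k:=-(r_q+t)^{-1}(\partial_s+i\,\partial_\vartheta)f$, this equation reads
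\begin{equation}\label{EL}
(\partial_s+i\,\partial_\vartheta)\,f=-\,(r_q+t)\,k\,,\quad(\partial_s-i\,\partial_\vartheta)\,k=(E-r_p)\,f\,,
\end{equation}
and $k\in L^2(\Omega)$ because $t\,\|k\|^2\le\mathfrak q(f)$. We now assume that $E\le1-t$ and look for a contradiction.

\step{Separation of the variables}
Let
\[
\tau:=\frac{E+t}2\in\big(0,\tfrac12\big]\,,\quad\gamma:=\frac{E-t}2<\frac12\,,\quad S(s):=R\cosh s-\gamma\,,\quad T(\vartheta):=\tau-R\cos\vartheta\,,
\]
so that $r_q+t=S+T$ and $E-r_p=T-S$. In terms of $u=f+k$ and $v=f-k$, the sum and the difference of the equations~\eqref{EL} are
\begin{equation}\label{uv}
(S+\partial_s)\,u=(T-i\,\partial_\vartheta)\,v\,,\quad(S-\partial_s)\,v=(T+i\,\partial_\vartheta)\,u\,.
\end{equation}
With $\cL:=(S-\partial_s)(S+\partial_s)=-\,\partial_s^2+S^2-S'$, we deduce that
\[
\cL\,u=(T-i\,\partial_\vartheta)(T+i\,\partial_\vartheta)\,u=\partial_\vartheta^2u+\big(T^2-i\,R\sin\vartheta\big)\,u\,.
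\]
The antiperiodic function $y:=e^{-R\cos\vartheta}\,u\in L^2(\Omega)$ then solves
\[
\big(\cL-R^2-\tau^2-\partial_\vartheta^2\big)\,y+R\,\Big(2\sin\vartheta\;\partial_\vartheta+(1+\tau)\,e^{i\vartheta}+\tau\,e^{-i\vartheta}\Big)\,y=0\,.
\]
We expand it as $y=\sum_{n\in\Z}y_n(s)\,e^{i(n-1/2)\vartheta}$, where the $y_n$ are smooth and $\sum_n\|y_n\|_{L^2(\R)}^2<\infty$. With $\alpha:=\frac12-\tau\in[0,\frac12)$, we find that
\begin{equation}\label{recurrence}
\Big(\cL-R^2+\big(n-\tfrac12\big)^2-\tau^2\Big)\,y_n=R\,\Big((n+\alpha)\,y_{n+1}-(n-\alpha)\,y_{n-1}\Big)\quad\forall\,n\in\Z\,.
\end{equation}

\step{The left-hand side of~\eqref{recurrence} is positive}
With $X(s):=R\sinh s-\gamma$, one checks that $S^2-S'=X^2-X'+R^2+(1-2\gamma)\,R\,e^{-s}$, that is,
\[
\cL-R^2=(X-\partial_s)(X+\partial_s)+(1-2\gamma)\,R\,e^{-s}\,.
\]
For a real valued $\zeta\in C_c^\infty(\R)$, this gives
\begin{align*}
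\Re\big\langle\zeta^2\,y_n,(\cL-R^2)\,y_n\big\rangle&=\big\langle\zeta\,y_n,(\cL-R^2)\,(\zeta\,y_n)\big\rangle-\|\zeta'\,y_n\|^2\\
&\ge(1-2\gamma)\,R\int_\R e^{-s}\,\zeta^2\,|y_n|^2\,ds-\|\zeta'\,y_n\|^2\,.
\end{align*}
By~\eqref{recurrence}, $\cL\,y_n\in L^2(\R)$, so we can let $\zeta$ increase to $1$ with $\|\zeta'\|_\infty\to0$. Let
\[
m_n:=\Re\langle y_n,y_{n+1}\rangle\,,\quad b_n:=(n+\alpha)\,m_n-(n-\alpha)\,m_{n-1}\,.
\]
Since $(n-\frac12)^2\ge\frac14\ge\tau^2$, the scalar product of~\eqref{recurrence} with $y_n$ yields
\begin{equation}\label{bn}
b_n\ge(1-2\gamma)\int_\R e^{-s}\,|y_n|^2\,ds\quad\forall\,n\in\Z\,.
\end{equation}
Hence $b_n\ge0$, and $b_n=0$ is possible only if $y_n=0$.

\step{Conclusion}
If $n\ge1$ and $m_{n-1}>0$, we infer from $b_n\ge0$ that
\[
m_n\ge\frac{n-\alpha}{n+\alpha}\,m_{n-1}\ge\frac{2n-1}{2n+1}\,m_{n-1}>0\,.
\]
The sequence $(2n+1)\,m_n$ is then positive and nondecreasing from this index on, which contradicts $\sum_n|m_n|\le\sum_n\|y_n\|^2<\infty$. Thus $m_n\le0$ for all $n\ge0$. Replacing $y_n$ by $y_{-n}$ changes $m_n$ into $m_{-n-1}$ and $b_n$ into $b_{-n}$, so it preserves~\eqref{bn}. Therefore $m_n\le0$ for all $n\in\Z$.

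Now $b_0=\alpha\,(m_0+m_{-1})\le0$, whence $y_0=0$. If $n\ge1$ and $y_{n-1}=0$, then $b_n=(n+\alpha)\,m_n\le0$ and $y_n=0$. The same holds for negative indices by symmetry, and so $u=0$. By~\eqref{uv}, $v=e^{R\sinh s-\gamma s}\,v(0,\vartheta)$, which is square integrable only if $v=0$. We get $f=0$, a contradiction.
\end{proof}

\section{The minimization problem for general measures}\label{Sec:General}

Lemmas~\ref{Lem:one} and~\ref{Lem:two} can be integrated with respect to the center of the weight on the right-hand side, but not with respect to the center in the denominator. To bound~\eqref{minim} for a general $\rho$, we exchange the roles of the two weights. We associate to $\varphi$ a trial lower component, on which $V_\rho$ acts linearly, and apply the two-center inequality to this new function.

\begin{lem}[A trial lower component]\label{Lem:dual}
Let $t\in(0,1/2]$ and $\varphi\in\mathcal T$. There is a function $u\in\cG_{t\delta_0}$, smooth outside the origin, such that
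\begin{equation}\label{defu}
\partial_-\big(e^{i\theta}u\big)+\mathsf S\,u=(1-t)\,\frac\varphi r
\end{equation}
and, with $N:=(1-t)^2\ird r^{-1}\,|\varphi|^2\,dx$,
\begin{equation}\label{boundu}
2\,\|u\|^2\le N\,,\quad t\,\cE_{t\delta_0}(u)\le N-2\,(1-t)\,\|u\|^2\,.
\end{equation}
\end{lem}
\begin{proof}
Mode by mode,~\eqref{defu} reads $u_\ell'+\big(\frac{\ell+1}r+\varepsilon_\ell\big)\,u_\ell=(1-t)\,\varphi_\ell/r$. We choose the solutions
\[
u_\ell(r)=(1-t)\,r^{-\ell-1}\times\begin{cases}e^{-r}\int_0^rs^\ell\,e^s\,\varphi_\ell(s)\,ds&\mbox{if }\ell\ge0\,,\\[4pt]
-\,e^r\int_r^\infty s^\ell\,e^{-s}\,\varphi_\ell(s)\,ds&\mbox{if }\ell<0\,.\end{cases}
\]
Near the origin, $u_\ell$ vanishes if $\ell\ge0$ and is a multiple of $r^{|\ell|-1}e^r$ if $\ell<0$. There are finitely many modes, so $u$ and $r\,\nabla u$ are bounded and decay exponentially. In particular $u\in W^{1,1}(\R^2)\cap\cG_{t\delta_0}$. For $b\in\R$ and $\varepsilon=\pm1$, an integration by parts without boundary terms gives
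\[
\int_0^\infty\Big|u_\ell'+\Big(\frac br+\varepsilon\Big)\,u_\ell\Big|^2r^2\,dr=\int_0^\infty\Big(r^2\,|u_\ell'|^2+\big(b\,(b-1)+2\,\varepsilon\,(b-1)\,r+r^2\big)\,|u_\ell|^2\Big)\,dr\,.
\]
The choice $(b,\varepsilon)=(\ell+1,\varepsilon_\ell)$ corresponds to the left-hand side of~\eqref{defu}, and the choice $(b,\varepsilon)=(-\ell,1)$ to $\partial_+u+e^{i\theta}u$. In both cases $b\,(b-1)=\ell\,(\ell+1)$. By subtracting the two identities and summing over $\ell$, we obtain
\[
N-\ird r\,\big|\partial_+u+e^{i\theta}u\big|^2\,dx=2\pi\sum_{\ell\in\Z}2\,\big(|\ell|+\ell+1\big)\int_0^\infty|u_\ell|^2\,r\,dr\ge2\,\|u\|^2\,.
\]
This implies the first bound in~\eqref{boundu}. It also implies the second one because, by~\eqref{CS},
\[
t\,\cE_{t\delta_0}(u)=t\ird\left(\frac{|\partial_+u|^2}{t/r+1}+|u|^2\right)dx\le\ird r\,\big|\partial_+u+e^{i\theta}u\big|^2\,dx+2\,t\,\|u\|^2\,.\qedhere
\]
\end{proof}

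\begin{proof}[Proof of Proposition~\ref{Prop:key}]
We may take $\kappa=1$ and $p=0$. Let us define $\eta$ by
\[
\ird\frac{d\rho(q)}{\Lambda(t\,\delta_0,q)}=(1-\eta)\,\frac t{1-t}\,.
\]
By Lemmas~\ref{Lem:one} and~\ref{Lem:two}, we have $0\le\eta<1$, and $\eta>0$ unless $\rho=t\,\delta_0$. Let $\varphi\in\mathcal T$, take $u$ and $N$ as in Lemma~\ref{Lem:dual}, and set $\chi:=e^{i\theta}u$. We start from the pointwise inequality
\[
\frac{|\partial_+\varphi|^2}{1+V_\rho}\ge-\,2\Re\big(\overline\chi\,\partial_+\varphi\big)-(1+V_\rho)\,|u|^2\,.
\]
Since $\chi$ is smooth near the support of $\varphi$, an integration by parts and~\eqref{defu} give
\[
-\,2\Re\langle\chi,\partial_+\varphi\rangle=2\Re\langle\partial_-\chi,\varphi\rangle=\frac{2\,N}{1-t}-2\Re\langle\mathsf S\,u,\varphi\rangle\ge\frac{2\,N}{1-t}-\|u\|^2-\|\varphi\|^2\,,
\]
so that
\begin{equation}\label{lower}
\cE_\rho(\varphi)\ge\frac{2\,N}{1-t}-2\,\|u\|^2-\ird V_\rho\,|u|^2\,dx\,.
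\end{equation}
By Lemma~\ref{Lem:density}, $\ird|x-q|^{-1}\,|u|^2\,dx\le\cE_{t\delta_0}(u)/\Lambda(t\,\delta_0,q)$ for any $q$. We integrate with respect to $d\rho(q)$ and use both bounds in~\eqref{boundu} to get
\begin{align*}
2\,\|u\|^2+\ird V_\rho\,|u|^2\,dx&\le2\,\|u\|^2+\frac{1-\eta}{1-t}\,\Big(N-2\,(1-t)\,\|u\|^2\Big)\\
&=\frac{1-\eta}{1-t}\,N+2\,\eta\,\|u\|^2\le\frac{1-t\,\eta}{1-t}\,N\,.
\end{align*}
Inserted in~\eqref{lower}, this shows that
\[
\cE_\rho(\varphi)\ge(1-t)\,(1+t\,\eta)\ird\frac{|\varphi|^2}{|x|}\,dx\,.
\]
The inequality extends from $\mathcal T$ to $\cG_\rho$ by Lemma~\ref{Lem:density} and Fatou's lemma. The equality case for $\rho=t\,\delta_0$ is contained in Lemma~\ref{Lem:one}.
\end{proof}

We can now restore the magnetic field. Let $\omega>0$, $\kappa>0$ and $\rho:=\omega\,\mu+|\beta|$. For $\varphi\in\cF_{\mu,\beta}$, we apply~\eqref{CS} to $-\,i\,\partial_+\varphi=D_\beta^*\varphi+(A_1+i\,A_2)\,\varphi$ with $P=\kappa+\omega\,V_\mu$ and $P'=V_{|\beta|}$ (there is nothing to do if $\beta=0$). As $|\A|\le V_{|\beta|}$, we find that $\varphi\in\cG_\rho$ and
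\begin{equation}\label{trade}
\ird\Bigg(\frac{|D_\beta^*\varphi|^2}{\kappa+\omega\,V_\mu}+\kappa\,|\varphi|^2\Bigg)dx\ge\cE_{\rho,\kappa}(\varphi)-\ird V_{|\beta|}\,|\varphi|^2\,dx\,.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor:Pauli}]
Take $\omega=1$ and $t=\nu+a$. If $t>0$, Proposition~\ref{Prop:key} shows that $\cN(\varphi)$ is finite and that the right-hand side of~\eqref{trade} is at least $(1-t-a)\,\cN(\varphi)$. This is~\eqref{master}. If $\nu=a=0$, the left-hand side of~\eqref{master} dominates $\cE_{\epsilon\delta_0,\kappa}(\varphi)\ge(1-\epsilon)\,\cN(\varphi)$ and we let $\epsilon\to0$.

Let $\psi=(\varphi,\chi)^\top$ be such that the left-hand side of~\eqref{homogeneous} is finite. Its numerator is $|D_\beta^*\varphi|^2+|D_{-\beta}^*\overline\chi|^2$. We apply~\eqref{master} to $\varphi$ with the pair $(\crit(a)\,\mu,\beta)$ and to $\overline\chi$ with the pair $(\crit(a)\,\mu,-\beta)$. In both cases the constant is $\crit(a)$. It remains to add the two inequalities and to let $\kappa\to0$.
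\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Hardy}]
For $\varphi\neq0$, the left-hand side of~\eqref{Hardy} is strictly decreasing in $\lambda$, so we only have to consider $\lambda=\lambda_{\nu,a}\in[0,1)$. Let
\begin{equation}\label{parameters}
\kappa:=\sqrt{1-\lambda^2}=\frac\nu{\crit(a)}\,,\quad\omega:=\sqrt{\frac{1-\lambda}{1+\lambda}}\,,\quad t:=\frac12-\crit(a)\,\lambda\in\big(0,\tfrac12\big]\,.
\end{equation}
Then $1-\lambda=\omega\,\kappa$ and $1+\lambda=\kappa/\omega$, so the left-hand side of~\eqref{Hardy} is $\omega$ times that of~\eqref{trade}. Moreover $\omega^{\pm1}\nu=\crit(a)\,(1\mp\lambda)$, which means that the measures
\[
\rho=\omega\,\mu+|\beta|\quad\mbox{and}\quad\rho':=\omega^{-1}\mu+|\beta|
\]
have masses $t$ and $1-t$ respectively. By Proposition~\ref{Prop:key}, $\cN(\varphi)$ is finite and the right-hand side of~\eqref{trade} is at least $(1-t-a)\,\cN(\varphi)=\omega^{-1}\nu\,\cN(\varphi)$. This proves~\eqref{Hardy}.

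Assume that $\cQ_\lambda(\varphi)=0$ with $\varphi\neq0$. By~\eqref{trade},
\[
0\ge\cE_{\rho,\kappa}(\varphi)-\ird V_{\rho'}\,|\varphi|^2\,dx=\ird\left(\frac{\cE_{\rho,\kappa}(\varphi)}{1-t}-\ird\frac{|\varphi|^2}{|x-p|}\,dx\right)d\rho'(p)\,.
\]
There is therefore equality in~\eqref{key} for some $p$, which we take as the origin. Proposition~\ref{Prop:key} tells us that $\rho=t\,\delta_0$, that $t<1/2$, or equivalently $\nu+a<1/2$, and that $\varphi$ is a multiple of $r^{-t}e^{-\kappa r}=\varphi_\star$. Hence $\mu=\nu\,\delta_0$ and $\beta=\pm\,a\,\delta_0$. In both cases $\varphi_\star\in\cF_{\mu,\beta}$ and
\begin{equation}\label{Dphi}
D_\beta^*\varphi_\star=i\,e^{i\theta}\Big(\kappa+\frac{t\mp a}r\Big)\,\varphi_\star\,.
\end{equation}
If $\beta=a\,\delta_0$, we use $t-a=\omega\,\nu$ to compute
\[
\cQ_\lambda(\varphi_\star)=2\pi\,\omega\int_0^\infty\big(2\,\kappa\,r-(1-2\,t)\big)\,r^{-2t}\,e^{-2\kappa r}\,dr=0\,.
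\]
If $\beta=-\,a\,\delta_0$ with $a>0$, the modulus of~\eqref{Dphi} is strictly larger and $\cQ_\lambda(\varphi_\star)>0$.
\end{proof}

For completeness, we recall from~\cite[Proposition~3.3]{DEL} what happens beyond the threshold. Let $(\mu,\beta)$ be concentrated at $0$ with $|\crit(a)|<\nu$, and let $\varphi_n=r^{-1/2}\,\zeta(n^{-1}\log r)$ with a real valued $\zeta\in C_c^\infty((-2,-1))$, $\zeta\neq0$. For any $\lambda\in(-1,1)$,
\[
\cQ_\lambda(\varphi_n)\le\ird\Big(\frac r\nu\,|D_\beta^*\varphi_n|^2+\Big(2-\frac\nu r\Big)\,|\varphi_n|^2\Big)\,dx=2\pi\,n\,\|\zeta\|^2\,\frac{\crit(a)^2-\nu^2}\nu+o(1)
\]
is negative for $n$ large.

\section{The 2d magnetic Dirac-Coulomb operator with a measure valued magnetic field}\label{Sec:Operator}

In this section the assumptions of Theorem~\ref{Thm:SA} are in force. We set $\rho:=\mu+|\beta|$, $W:=V_\rho$ and $H_0:=\sigma_3-i\,\bsigma\cdot\nabla$. The operator $H_0$ is an isomorphism from $H^{1/2}$ onto $H^{-1/2}$. The Kato-Herbst inequality~\cite{Herbst} states that $\cN(\psi)\le C\,\|\psi\|_{H^{1/2}}^2$. Multiplication by $\sqrt W$ is therefore bounded from $H^{1/2}$ to $L^2$ and, by duality, from $L^2$ to $H^{-1/2}$. Hence
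\[
K:=\sqrt W\,H_0^{-1}\sqrt W
\]
is bounded and self-adjoint on $L^2(\R^2,\C^2)$. The notation $\langle\cdot,\cdot\rangle$ is extended to the duality between $H^{1/2}$ and $H^{-1/2}$.

\begin{lem}\label{Lem:K}
We have $\|K\|<1$.
\end{lem}
\begin{proof}
Let $t=\nu+a$. By Proposition~\ref{Prop:key}, $\Lambda(\rho,p)>t$ for every $p$: either $t<1/2$ and then $1-t>t$, or $t=1/2$ and then $\rho\neq t\,\delta_p$. Consequently,
\[
\ird W\,|\varphi|^2\,dx\le\Theta^2\,\cE_\rho(\varphi)\quad\forall\,\varphi\in\cG_\rho\,,\quad\mbox{where}\quad\Theta:=\left(\ird\frac{d\rho(p)}{\Lambda(\rho,p)}\right)^{1/2}\in(0,1)\,.
\]
Let $\Phi=(\Phi_1,\Phi_2)^\top\in L^2$ and $\psi=(\varphi,\chi)^\top:=H_0^{-1}\sqrt W\,\Phi\in H^{1/2}$, that is,
\[
\varphi-i\,\partial_-\chi=\sqrt W\,\Phi_1\,,\quad-\,i\,\partial_+\varphi-\chi=\sqrt W\,\Phi_2\,.
\]
The second equation and~\eqref{CS} show that $\varphi\in\cG_\rho$ and $\cE_\rho(\varphi)\le\|\psi\|^2+\|\Phi_2\|^2$. Testing the two equations with $\varphi$ and $\chi$ gives $\Re\langle\sqrt W\varphi,\Phi_1\rangle-\Re\langle\sqrt W\chi,\Phi_2\rangle=\|\psi\|^2$. Therefore
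\begin{align*}
\langle\Phi,K\,\Phi\rangle=2\Re\big\langle\sqrt W\varphi,\Phi_1\big\rangle-\|\psi\|^2&\le\Theta\,\|\Phi_1\|^2+\Theta^{-1}\,\big\|\sqrt W\varphi\big\|^2-\|\psi\|^2\\
&\le\Theta\,\|\Phi_1\|^2+\Theta\,\cE_\rho(\varphi)-\|\psi\|^2\le\Theta\,\|\Phi\|^2\,.
\end{align*}
The charge conjugation $\mathcal C\,\psi:=\sigma_1\,\overline\psi$ is antiunitary, anticommutes with $H_0$ and commutes with $\sqrt W$. Thus we also have $-K\le\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:SA}]
With Lemma~\ref{Lem:K} at hand, we can use Nenciu's construction~\cite{Nenciu}. We have $H_{\mu,\beta}=H_0-\sqrt W\,M\sqrt W$, where $M:=(V_\mu+\bsigma\cdot\A)/W$ is a Hermitian matrix of norm at most $1$. In particular $H_{\mu,\beta}$ is bounded and symmetric from $H^{1/2}$ to $H^{-1/2}$, and $1-KM$ is invertible on $L^2$. Let
\[
G:=H_0^{-1}+H_0^{-1}\sqrt W\,M\,(1-KM)^{-1}\sqrt W\,H_0^{-1}\,.
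\]
If $F\in L^2$ and $\psi=GF$, then $\psi\in H^{1/2}$ and $\sqrt W\,\psi=(1-KM)^{-1}\sqrt W\,H_0^{-1}F$. It follows that $H_0\,\psi=F+\sqrt W\,M\sqrt W\,\psi$, that is, $H_{\mu,\beta}\,\psi=F$. On $\mathcal D_{\mu,\beta}$, the operator $H_{\mu,\beta}$ is thus symmetric and onto $L^2$. Such an operator is densely defined, injective and self-adjoint, and its inverse is $G$.

Since $|x|^{-1}\in L^{3/2}+L^3$, we have $\sqrt W\in L^3+L^6$. The symbol of $H_0^{-1}$ is in $L^q(\R^2)$ for any $q>2$. An operator $f(x)\,g(-i\nabla)$ is compact if $f,g\in L^q$ for some $q\in[2,\infty)$, by~\cite[Theorem~4.1]{Simon}. Hence $\sqrt W\,H_0^{-1}$ and $G-H_0^{-1}$ are compact on $L^2$. By Weyl's theorem, $H_{\mu,\beta}$ has the same essential spectrum as $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:GS}]
By Theorem~\ref{Thm:SA}, a point $\lambda\in(-1,1)$ of the spectrum is an eigenvalue. An associated eigenfunction $\psi=(\varphi,\chi)^\top\in H^{1/2}$ solves
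\begin{equation}\label{system}
D_\beta^*\varphi=(1+\lambda+V_\mu)\,\chi\,,\quad D_\beta\,\chi=(V_\mu-1+\lambda)\,\varphi\,.
\end{equation}
As $\sqrt W\,\psi\in L^2$, the first equation shows that $\varphi\in\cF_{\mu,\beta}$ and $\varphi\neq0$. The identity $\langle D_\beta^*\varphi,\chi\rangle=\langle\varphi,D_\beta\,\chi\rangle$ means that $\cQ_\lambda(\varphi)=0$. By Theorem~\ref{Thm:Hardy}, either $\lambda>\lambda_{\nu,a}$, or $\lambda=\lambda_{\nu,a}$ and the pair is concentrated.

Conversely, let the pair be concentrated at $0$. Our assumptions then force $\nu+a<1/2$, so that $t<1/2$ in~\eqref{parameters}. Consider the spinor $\psi_\star:=(\varphi_\star,i\,\omega\,e^{i\theta}\varphi_\star)^\top$ of~\cite[Proposition~4.1]{DEL}. It belongs to $W^{1,1}$, and it solves~\eqref{system} with $\lambda=\lambda_{\nu,a}$, by~\eqref{Dphi} and because
\[
D_\beta\big(i\,\omega\,e^{i\theta}\varphi_\star\big)=\omega\,\Big(\frac{1-a-t}r-\kappa\Big)\,\varphi_\star=\Big(\frac\nu r-1+\lambda\Big)\,\varphi_\star\,.
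\]
Finally $\psi_\star$ and $\sqrt W\,\psi_\star$ are in $L^2$, so that $H_0\,\psi_\star\in H^{-1/2}$ and $\psi_\star\in\mathcal D_{\mu,\beta}$.
\end{proof}

For a magnetic field of constant sign, $2\pi a$ is the modulus of the total flux. If the field changes sign, we do not know whether $a$ can be replaced in our results by the larger of the masses of $\beta_+$ and $\beta_-$.

\section{Non-relativistic limit}\label{Sec:NRL}

Let $a<1/2$ and let $\nu>0$ be arbitrary. If $c$ denotes the \emph{speed of light}, the change of variables $x\mapsto c\,x$ transforms $c^2\sigma_3-i\,c\,\bsigma\cdot(\nabla-i\,\A)-V_\mu$ into $c^2H_{\tilde\mu/c,\tilde\beta}$, where $\tilde\mu$ and $\tilde\beta$ are the image measures. For $c>\nu/\crit(a)$, Theorem~\ref{Thm:GS} bounds the eigenvalues in $(-c^2,c^2)$ from below by
\[
c^2\,\lambda_{\nu/c,a}=c^2-\frac{\nu^2}{2\,\crit(a)^2}+O\big(c^{-2}\big)\,.
\]
The corresponding bound for the Pauli operator can be proved directly.

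\begin{cor}\label{Cor:NRL}
Let $a<1/2$ and $\nu>0$. For any $\varphi\in\cF_{0,\beta}$, we have
\[
\ird\Big(\frac12\,|D_\beta^*\varphi|^2-V_\mu\,|\varphi|^2\Big)\,dx\ge-\,\frac{\nu^2}{2\,\crit(a)^2}\ird|\varphi|^2\,dx\,.
\]
Equality holds if $(\mu,\beta)$ is concentrated at $0$ and $\varphi=r^{-a}\,e^{-\nu r/\crit(a)}$.
\end{cor}
\begin{proof}
Inequality~\eqref{master} for the pair $(0,\beta)$ and $\kappa=\nu/\crit(a)$ reads $\|D_\beta^*\varphi\|^2+\kappa^2\,\|\varphi\|^2\ge2\,\nu\,\cN(\varphi)$, which implies the bound. In the concentrated case, the given function satisfies $|D_\beta^*\varphi|=\kappa\,\varphi$ and $\kappa\,\|\varphi\|^2=\crit(a)\ird r^{-1}\varphi^2\,dx$.
\end{proof}

\appendix
\section{Appendix}\label{Appendix}

\subsection{Special cases}

Finitely many charges $\nu_j>0$ and solenoids of fluxes $2\pi a_k$, at arbitrary positions, satisfy the assumptions of Theorem~\ref{Thm:Hardy} if $\sum_j\nu_j+\sum_k|a_k|\le1/2$.

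Charges lying \emph{outside the plane}, such as impurities above a sheet of graphene, are covered as well. For $h>0$, the function $(|x|^2+h^2)^{-1/2}$ is the Coulomb potential of the Poisson kernel $\frac h{2\pi}\,(|x|^2+h^2)^{-3/2}$, which is a probability density on $\R^2$. The restriction to the plane of the potential of a nonnegative measure on $\R^3$ is therefore of the form $V_\mu$, with the same total charge.

\subsection{The positron case}

The charge conjugation $\mathcal C$ commutes with $\bsigma\cdot\A$ and with $V_\mu$. It maps $H_0-\bsigma\cdot\A+V_\mu$ to $-\,H_{\mu,-\beta}$. Under the assumptions of Theorem~\ref{Thm:SA}, the operator with the repulsive potential $+V_\mu$ has therefore no spectrum in $(-\lambda_{\nu,a},1)$. It has the eigenvalue $-\lambda_{\nu,a}$ if and only if $(\mu,-\beta)$ is concentrated.

\end{document}
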